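\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Uniform Andr\'e--Oort--Mordell--Lang]{A uniform Andr\'e--Oort--Mordell--Lang theorem}
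\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a Shimura variety and let $G$ be a complex algebraic torus or abelian variety of dimension $g$. Let $V \subset S \times G$ be a subvariety of degree $d$ and let $\Gamma \subset G(\C)$ be a subgroup of rank $r$. We prove that the points $(x, \gamma) \in V$ with $x$ special and $\gamma \in \Gamma$ are covered by at most $C$ subvarieties of $V$, each the product of a special subvariety and a coset, where $C$ depends only on $S, g, d, r$. In particular, the number of singular moduli which are sums of $n$ elements of a multiplicative group of rank $r$ is bounded in terms of $n$ and $r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected Shimura variety, embedded over $\alg$ in a projective space $\PP^n$, and write $\Sigma \subset S(\alg)$ for its set of special points. If $S$ is the modular curve $Y(1) = \C$, then $\Sigma$ is the set of singular moduli. If $S$ is a moduli space of polarised abelian varieties, then $\Sigma$ parametrises those with complex multiplication. The Andr\'e--Oort conjecture, whose proof was completed by Pila, Shankar, and Tsimerman \cite{PST}, says that the special points on a subvariety of $S$ are covered by finitely many special subvarieties contained in it.

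Throughout, $G$ denotes either the torus $\Gm^g \subset \PP^g$ with the line bundle $L = \mathcal{O}(1)$, or a complex abelian variety of dimension $g$ with an ample line bundle $L$. A coset is a translate of a connected algebraic subgroup. The rank of a subgroup $\Gamma \subset G(\C)$ is $\dim_\Q (\Gamma \otimes \Q)$. The counterpart of Andr\'e--Oort for $G$ is the Mordell--Lang conjecture, which is known in the following uniform version.

\begin{thm}\label{thm:UML}
Let $X \subset G$ be a subvariety of degree at most $d$ and let $\Gamma \subset G(\C)$ be a subgroup of rank at most $r$. Then $X \cap \Gamma$ is covered by cosets contained in $X$ whose number is bounded in terms of $g, d, r$.
\end{thm}

For tori, see Evertse, Schlickewei, and Schmidt \cite{ESS} and R\'emond \cite{Rem02}. For abelian varieties, Theorem~\ref{thm:UML} is due to Gao, Ge, and K\"uhne \cite{GGK}, after Mazur's question on curves had been answered by Dimitrov, Gao, and Habegger \cite{DGH} and K\"uhne \cite{Kuh}.

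We prove a common generalisation of Theorem~\ref{thm:UML} and Andr\'e--Oort which retains all of this uniformity. The degree of a Zariski closed subset of $S \times G$ is the sum of the degrees of the projective closures of its irreducible components with respect to $\mathcal{O}(1) \boxtimes L$.

\begin{thm}\label{thm:main}
Let $g, d, r \in \Z_{\geq 0}$. There is a constant $C = C(S, g, d, r)$ for which the following holds. Let $G$ be a torus or an abelian variety of dimension $g$, let $V \subset S \times G$ be Zariski closed of degree at most $d$, and let $\Gamma \subset G(\C)$ be a subgroup of rank at most $r$. Then there exist $k \leq C$, special subvarieties $S_1, \ldots, S_k \subset S$, and cosets $H_1, \ldots, H_k \subset G$ such that
\[ V \cap (\Sigma \times \Gamma) \subset \bigcup_{i=1}^k S_i \times H_i \subset V. \]
\end{thm}

No height or field of definition enters into $C$. The variety $V$ is arbitrary; in particular, its projection to $S$ may have fibres of positive dimension. The most useful consequence is perhaps the next one.

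\begin{cor}\label{cor:isolated}
In the situation of Theorem~\ref{thm:main}, there are at most $C$ special points of $S$ which are isolated points of $\{x \in S : (x, \gamma) \in V\}$ for some $\gamma \in \Gamma$.
\end{cor}

Indeed, if $x$ is such a point and $(x, \gamma) \in S_i \times H_i$, then $S_i = \{x\}$.

We do not compute $C$. The bound in Theorem~\ref{thm:UML} may be taken exponential in $r$, whereas our argument gives no control on the growth of $C$ with $r$.

\subsection{Singular moduli, Heegner points, and CM curves}

Each of the following examples is a case of Corollary~\ref{cor:isolated}.

\begin{example}\label{eg:sing}
Let $\Gamma \subset \C^\times$ be a subgroup of rank at most $r$. The number of singular moduli of the form $\gamma_1 + \ldots + \gamma_k$ with $\gamma_i \in \Gamma$ is bounded in terms of $k$ and $r$. Here $V \subset Y(1) \times \Gm^k$ is the graph of the sum. Similarly, if $f \in \C(X)$ is non-constant, then the number of singular moduli $x$ with $f(x) \in \Gamma$ is bounded in terms of $\deg f$ and $r$.
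\end{example}

\begin{example}\label{eg:heegner}
Let $S$ be a modular or Shimura curve, let $E$ be a complex elliptic curve, and let $V \subset S \times E$ be a curve whose projections are both dominant of degree at most $d$. The number of CM points of $S$ with a $V$-image in a given subgroup of $E(\C)$ of rank $r$ is bounded in terms of $S, d, r$. The bound depends on neither $E$ nor $V$.
\end{example}

\begin{example}\label{eg:hyper}
Let $\Gamma \subset \C^\times$ be a subgroup of rank at most $r$ and let $k \geq 3$. Consider the curves $y^2 = f(x)$, where $f$ is squarefree of degree $k$ and has coefficients in $\Gamma \cup \{0\}$. The number of isomorphism classes of such curves whose Jacobian has complex multiplication is bounded in terms of $k$ and $r$. To see this, fix the set of non-zero coefficients, let $V$ be the closure of the graph of the moduli map, and apply Torelli's theorem.
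\end{example}

\subsection{Special points and groups of finite rank}

Pila \cite{Pila11} combined Andr\'e--Oort with Manin--Mumford, which is the case $r = 0$, for products of modular curves, elliptic curves over $\alg$, and tori. Buium and Poonen \cite{BP} proved the finiteness underlying Example~\ref{eg:heegner} for modular parametrisations; see also Baldi \cite{Bal}. Pila and Tsimerman described the multiplicative relations among singular moduli \cite{PT17} and the linear relations among the images of CM points under a fixed correspondence to an elliptic curve \cite{PT22}. Their results give bounds which depend on $\Gamma$ only through its rank, but which also depend on the correspondence. Fowler \cite{Fow} treated the values of a class of modular functions, and Fu and Zhao \cite{FZ} treated a fixed correspondence between an arbitrary Shimura variety and a commutative algebraic group. Combinations of Andr\'e--Oort and Mordell--Lang for a single subvariety of a mixed Shimura variety are studied in \cite{Pink1, Gao17, Dill, RY, Hyb}.

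Scanlon \cite{Sca} showed that finiteness statements of this type, if they hold in all Cartesian powers, are automatically uniform in $V$. His argument keeps $G$ and $\Gamma$ fixed. To our knowledge, the simultaneous uniformity in Theorem~\ref{thm:main} is new already for curves in $Y(1) \times \Gm$ and in $Y(1) \times E$.

\subsection{Structure of this paper}

We pass to fibre powers, as in \cite{CHM, DGH}, and apply the strategy of Pila and Zannier \cite{PZ} there. Section~\ref{sec:prelim} collects the results we quote and formulates Theorem~\ref{thm:rich}, the statement about fibre powers. In Section~\ref{sec:min}, we study a minimal counterexample to it.

The difficulty in bounding Galois orbits from below is that $G$, $V$, and $\Gamma$ may have arbitrarily large height. In Section~\ref{sec:height}, we show that any large enough set of points $(x_i, \gamma_i)$ in general position has a large subset on which all the relevant heights are controlled by those of the $x_i$. Section~\ref{sec:Ax} deals with functional transcendence. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pf}, and Section~\ref{sec:ZP} places it in the context of the Zilber--Pink conjecture.

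\section{Preliminaries}\label{sec:prelim}

Subvarieties are closed and irreducible. A point of a variety defined over a field $k$ is generic over $k$ if it lies on no proper closed subset defined over $k$. When no field is mentioned, $k = \alg$.

\subsection{Shimura varieties}

A Shimura variety is always connected, and may be a point. A subvariety of $S$ is weakly special if it has the form $\iota(\Phi)$, where
\begin{equation}\label{eq:ws}
\iota \colon S^\dagger \to S \quad \mbox{and} \quad (\psi_1, \psi_2) \colon S^\dagger \to S_1 \times S_2
\end{equation}
are finite Shimura morphisms, the second is surjective, and $\Phi$ is an irreducible component of a fibre of $\psi_2$. We use the following standard facts, for which see \cite{Moo, Pink1, UY}.
\begin{enumerate}
\item[(S1)] Shimura morphisms and special subvarieties are defined over $\alg$. Shimura morphisms send special points to special points. Under a finite Shimura morphism, the preimages of a special point are special.
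\item[(S2)] Images and irreducible components of preimages of weakly special subvarieties under Shimura morphisms are weakly special. So are irreducible components of intersections. The non-empty fibres of a Shimura morphism restricted to a weakly special subvariety are all of the same pure dimension.
\item[(S3)] A weakly special subvariety is special if and only if it contains a special point.
\item[(S4)] If the smallest special subvariety containing a weakly special subvariety $Z \subset S_1 \times S_2$ is a product of subvarieties of $S_1$ and $S_2$, then so is $Z$.
\end{enumerate}
The last holds because $Z$ is uniformised by an orbit of a normal subgroup of the adjoint generic Mumford--Tate group, and such a subgroup is a product of simple factors.

A weakly special subvariety of $S \times G$ is the product of a weakly special subvariety of $S$ and a coset.

Let $h \geq 0$ denote the logarithmic Weil height on a quasi-projective variety with a given embedding. For $y \in \R$, let $H_k(y)$ be the least possible value of the largest absolute value of a coefficient of a non-zero polynomial in $\Z[X]$ of degree at most $k$ vanishing at $y$, or $\infty$ if there is no such polynomial. Extend $H_k$ to real and complex tuples by taking the maximum over all real coordinates. Realise the Hermitian domain uniformising $S$ as a bounded domain, compatibly with the $\alg$-structure of its compact dual, and let $\mathfrak{F}$ be a fundamental set built from Siegel sets.

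\begin{thm}\label{thm:special}
There exist $k, c \geq 1$, depending only on the data just fixed, such that every $x \in \Sigma$ has a preimage $\tau \in \mathfrak{F}$ with
\[ \max\{h(x), H_k(\tau)\} \leq c\, [\Q(x) : \Q]^c. \]
\end{thm}

\begin{proof}
Both $h(x)$ and $H_k(\tau)$ are bounded polynomially in the discriminant of $x$, by \cite{PST} and by Daw and Orr \cite{DO} respectively. Given the height bound of \cite{PST}, Binyamini, Schmidt, and Yafaev \cite{BSY} show that the discriminant is bounded polynomially in $[\Q(x) : \Q]$.
\end{proof}

\subsection{Families and fibre powers}

A \emph{family} consists of an irreducible quasi-projective variety $T$ over $\alg$, a group scheme $\cG \to T$ which is either a projective abelian scheme or $\Gm^g \times T$, and a closed subscheme $\cV \subset S \times \cG$ which is flat over $T$ with geometrically integral fibres. We write $V_t \subset S \times G_t$ for the fibre over $t$. By a base change we mean pulling back along a dominant morphism $T' \to T$ of irreducible varieties. This includes shrinking $T$.

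The $m$th fibre power $\cV^{[m]}$ is irreducible, and $\cV^{[0]} = T$. Its points will always be written
\[ q = (t; p_1, \ldots, p_m), \qquad p_i = (x_i, \gamma_i) \in V_t. \]
For $I \subset \{1, \ldots, m\}$, put $q_I = (t; (p_i)_{i \in I})$. Call $q$ \emph{$r$-special} if every $x_i$ is special and $\gamma_1, \ldots, \gamma_m$ generate a group of rank at most $r$. Every specialisation over $\alg$ of an $r$-special point is $r$-special. So the complex $r$-special points and the algebraic ones have the same Zariski closure.

Every complex subvariety $V \subset S \times G$ is the fibre of some family over a generic point $t \in T(\C)$. We call such a family a model of $V$.

\begin{definition}
The subvariety $V$ is \emph{rich} if there exists $r$ such that, in a model of $V$, the $r$-special points are Zariski dense in $\cV^{[m]}$ for every $m$.
\end{definition}

Under a dominant morphism of irreducible varieties, images and preimages of Zariski dense sets are Zariski dense. Since two models have a common base change, the definition is independent of the model. The same observation, applied to models over a common base, gives the next lemma.

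\begin{lem}\label{lem:rich}
Translates of a rich subvariety by points of $G(\C)$ are rich. Let $\theta \colon S \times G \to S' \times G'$ be the product of a Shimura morphism and a homomorphism, and let $V'$ be the closure of $\theta(V)$. If $V$ is rich, then so is $V'$. The converse holds if $\theta$ is finite.
\end{lem}

For a translation, one replaces $r$ by $r+1$. Theorem~\ref{thm:main} will be deduced from the following.

\begin{thm}\label{thm:rich}
Every rich subvariety of $S \times G$ is weakly special.
\end{thm}

\subsection{Heights in families}

Let $\cG \to T$ be as above. In the abelian case, let $\hat{h}$ be the fibrewise N\'eron--Tate height for a symmetric relatively ample line bundle and put $\nu = 2$. In the toric case, let $\hat{h}$ be the sum of the heights of the coordinates and put $\nu = 1$. For algebraic points $\gamma$, $t$, $x$ of $\cG$, $T$, $S$, set
\[ \lvert \gamma \rvert = \hat{h}(\gamma)^{1/\nu}, \qquad \lVert t \rVert = (1 + h(t))^{1/\nu}, \qquad \lVert x \rVert = (1 + h(x))^{1/\nu}. \]
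Then $\lvert \cdot \rvert$ extends to a norm on each $G_t(\alg) \otimes \R$. The direction of a non-torsion point $\gamma$ is the unit vector $\gamma / \lvert \gamma \rvert$. We write $\hF$ for the stable Faltings height.

For a subvariety $X \subset G$, let $X^\circ$ be the complement in $X$ of all the positive-dimensional cosets contained in $X$. If $X$ has finite stabiliser, then $X^\circ$ is open and dense \cite{Abr}. The maximal cosets in $X$ have degree bounded in terms of $g$ and $\deg X$ \cite{Bog, BZ}, so the sets $X^\circ$ vary constructibly in families.

We need Vojta's inequality in R\'emond's form.

\begin{thm}[{\cite{Rem00, Rem02}}]\label{thm:vojta}
Let $\cX \subset \cG$ be closed, with geometrically integral fibres $X_t$ of dimension $e$. After shrinking $T$, there exists $c > 1$ such that, for every $t \in T(\alg)$, there are no points $P_0, \ldots, P_e \in X_t^\circ(\alg)$ whose directions are pairwise at distance at most $1/c$ and which satisfy
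\[ \lvert P_0 \rvert \geq c \lVert t \rVert \quad \mbox{and} \quad \lvert P_{i+1} \rvert \geq c \lvert P_i \rvert \mbox{ for } 0 \leq i < e. \]
\end{thm}

In R\'emond's statements, the constants governing the directions and the ratios depend only on dimensions and degrees. The threshold for $\hat{h}(P_0)$ is linear in the height of $X_t$ and, in the abelian case, in the height of the addition law and in a bound for $\lvert h - \hat{h} \rvert$. All of these are $O(1 + h(t))$. See also the appendix of \cite{GGK}.

The next result is the gap principle of Gao, Ge, and K\"uhne.

\begin{thm}[{\cite[Theorem~1.2]{GGK}}]\label{thm:gap}
Let $A$ be an abelian variety over $\alg$ with a symmetric ample line bundle, and let $X \subset A$ be a positive-dimensional subvariety such that $X - X$ generates $A$. There exists $c > 1$, depending only on $\dim A$ and $\deg X$, such that the points $P \in X^\circ(\alg)$ with
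\[ \hat{h}(P) \leq c^{-1} \max\{1, \hF(A)\} \]
lie in a proper closed subset of $X$ of degree at most $c$.
\end{thm}

\begin{prop}\label{prop:rel}
Let $m \in \Z_{>0}$. There exists $c > 0$, depending only on $\cG$ and $m$, with the following property. If $t \in T(\alg)$ and $\gamma_1, \ldots, \gamma_m \in G_t(\alg)$ are defined over a number field of degree $D$, then the lattice $\{a \in \Z^m : \sum a_i \gamma_i = 0\}$ is generated by vectors of norm at most
\[ \big(2 + D + h(t) + \max_i \hat{h}(\gamma_i)\big)^c. \]
\end{prop}

\begin{proof}
Masser \cite{Mas} bounds generators polynomially in terms of $\max \hat{h}(\gamma_i)$, the order of the torsion subgroup over the field, and the reciprocal of the least positive value of $\hat{h}$ over the field. For tori, the last two are bounded polynomially in $D$, the latter by \cite{Dob}. For abelian varieties, they are bounded polynomially in $D$ and $\max\{1, \hF(G_t)\}$ by Gaudron and R\'emond \cite{GR}, and $\hF(G_t) = O(1 + h(t))$.
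\end{proof}

\section{A minimal counterexample}\label{sec:min}

In the abelian case, let $\cA$ be a connected component of the moduli space of principally polarised abelian varieties of dimension $g$ with level $4$ structure, and let $\fA \to \cA$ be the universal family. In the toric case, let $\cA$ be a point and $\fA = \Gm^g$.

\begin{prop}\label{prop:min}
Suppose that Theorem~\ref{thm:rich} is false. Then there is a family, for some $S$ and $g$, in which $\cG$ is the pullback of $\fA$ by a morphism $\mu \colon T \to \cA$, and whose fibre $V \subset S \times G$ over a generic point $t \in T(\C)$ is rich, has positive dimension, and satisfies the following.
\begin{enumerate}
\item[(R1)] The projection of $V$ to $S$ lies in no proper weakly special subvariety.
\item[(R2)] The projection of $V$ to $G$ lies in no proper coset.
\item[(R3)] A point of $V$ which is generic over $\alg(t)$ lies on no positive-dimensional weakly special subvariety contained in $V$. In particular, the stabiliser of $V$ in $G$ is finite.
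\item[(R4)] Let $a \in G(\C)$. If $\mu(t)$ and $V + a$ are defined over an algebraically closed field $k \subset \C$, then so are $t$ and $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a rich $V$ which is not weakly special, with $\dim S + g$ minimal. Then $\dim V > 0$. Applying an isogeny, we may assume that $G$ is the fibre of $\fA$ over a point $\mu_0 \in \cA(\C)$. Let $k(V)$ be the smallest algebraically closed field over which $\mu_0$ and $V$ are defined. Replace $V$ by a translate for which $\trdeg k(V)$ is minimal. Choose a model, with $\cG = \mu^* \fA$, such that $k(V)$ is the algebraic closure of $\alg(t)$. We use Lemma~\ref{lem:rich} and (S2) freely.

(R1). Suppose that $V \subset \iota(\Phi) \times G$ with $\dim \Phi < \dim S$, in the notation of \eqref{eq:ws}. Choose a subvariety $V^\dagger \subset \Phi \times G$ mapping onto $V$. Its image in $S_1 \times G$ is rich. As $\dim S_1 = \dim \Phi$, this image is weakly special by minimality. The map $\Phi \to S_1$ is finite, so $V^\dagger$ and $V$ are weakly special, a contradiction.

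(R2). Otherwise, a translate of $V$ would be a counterexample in the product of $S$ and a proper connected subgroup of $G$.

(R3). Suppose that $(x, \gamma)$ is generic in $V$ over $k(V)$ and lies on $\iota(\Phi) \times (\gamma + B) \subset V$, where $\dim \Phi + \dim B > 0$. The special subvariety $\iota(S^\dagger)$ is defined over $\alg$ and contains $x$, so it equals $S$ by (R1). Lift $x$ to $x^\dagger \in \Phi$. The point $(x^\dagger, \gamma)$ lies on a unique irreducible component $V^\dagger$ of the preimage of $V$, and is generic in $V^\dagger$ over $k(V)$. Hence $\Phi \times (\gamma + B) \subset V^\dagger$.

Let $\theta \colon S^\dagger \times G \to S_2 \times G/B$ be the natural map. The closure $V_2$ of $\theta(V^\dagger)$ is rich, so it is weakly special by minimality. The generic fibre of $V^\dagger \to V_2$ has the same dimension as the fibres of $\theta$. Thus $V^\dagger$ is a component of $\theta^{-1}(V_2)$. Again $V$ is weakly special, a contradiction.

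(R4). Suppose that some affine coordinate $\alpha$ on $T$ has $\alpha(t) \notin k$. The set of $t' \in T(\C)$ such that $\mu(t') = \mu(t)$ and $V_{t'}$ is a translate of $V + a$ is constructible over $k$ and contains $t$. So $\alpha$ takes all but finitely many values on it. Choose $t'$ in this set with $\alpha(t') \in \alg$. Then $V_{t'}$ is a translate of $V$ and
\[ \trdeg k(V_{t'}) \leq \trdeg \alg(t') < \dim T = \trdeg k(V), \]
which is impossible. Hence $t$ and $V$ are defined over $k$. Finally, the set of $a'$ with $V + a' = V + a$ is defined over $k$ and is finite by (R3), so $a \in G(k)$.
\end{proof}

We fix such a family until the proof of Theorem~\ref{thm:rich} is complete. Its properties survive generically finite base change. They are invariant under automorphisms of $\C$ over $\alg$, so they hold at every generic $t$. For the same reason, they hold with $\C$ replaced by any algebraically closed extension of $\C$ of finite transcendence degree, since such a field is isomorphic to $\C$ over $\alg$. This remark applies to the next lemma too.

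\begin{lem}\label{lem:rigid}
Let $q \in \cV^{[m]}(\C)$ be generic, let $J \subset \{1, \ldots, m\}$, and put $l = \dim \cV^{[\# J]}$. Assume that $m > \# J + l$. For each $i \notin J$, let $a_i \in G_t(\C)$ be algebraic over $\alg(q_J)$. Suppose that $\mu(t)$ and the points
\[ y_i = (x_i, \gamma_i - a_i), \qquad i \notin J, \]
are defined over an algebraically closed field $k \subset \C$. Then $t$ is defined over $k$, and so is $p_i$ for all but at most $l$ of the indices $i \notin J$.
\end{lem}

\begin{proof}
For $i \notin J$, let $k_i \subset k$ be the algebraic closure of the field generated by $\mu(t)$ and the $y_j$ with $j \notin J$ and $j < i$. The transcendence degree of $q_J$ over $k_i$ is at most $l$ and does not increase with $i$. So, with at most $l$ exceptions $i$, it is unchanged on adjoining $y_i$ to $k_i$.

Take a non-exceptional $i$; there is at least one. By symmetry, $y_i$ has the same transcendence degree over $k_i$ as over $k_i(q_J)$. The latter field is algebraic over the field generated by $t$ and the $p_j$ with $j \neq i$. Hence $y_i$ is a generic point of $V_t - a_i$ over its algebraic closure. The locus of $y_i$ over $k_i$ contains $V_t - a_i$ and has the same dimension, so $V_t - a_i$ is defined over $k_i$. By (R4), so are $t$ and $a_i$. Thus $p_i$ is defined over $k$.
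\end{proof}

\begin{cor}\label{cor:FZ}
If $m > 1 + \dim \cV$, then the morphism $\cV^{[m]} \to S^m \times \fA^{[m-1]}$ given by
\[ q \mapsto (x_1, \ldots, x_m, \mu(t), \gamma_2 - \gamma_1, \ldots, \gamma_m - \gamma_1) \]
is generically finite onto its image.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:rigid} with $J = \{1\}$ and $a_i = \gamma_1$. Then $t$ and some $\gamma_i$ are algebraic over the image of $q$. Hence so are all the $\gamma_i$.
\end{proof}

\section{The height bound}\label{sec:height}

In this section, all points are algebraic and implied constants depend only on the family. The points $x_i$ need not be special.

To apply Theorems~\ref{thm:vojta} and \ref{thm:gap}, we move $V$ into a group. In the abelian case, fix an elliptic curve $E$ and a finite surjective morphism $f \colon E^n \to \PP^n$, both over $\alg$. In the toric case, let $E = \Gm$ and let $f \colon E^n \to \PP^n$ be the standard open immersion, with coordinates chosen so that its image meets the projection of $V$. In both cases $\lvert z \rvert \ll \lVert f(z) \rVert$.

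Let $V^\sharp \subset E^n \times G$ be the closure of a component of $(f \times \mathrm{id})^{-1}(V)$ which dominates $V$. Let $H$ be its stabiliser, let $\pi \colon E^n \times G \to G'$ be the quotient by $H$, and put $X = \pi(V^\sharp)$. Then $X$ has trivial stabiliser. If $(0, a) \in H$, then $a$ stabilises $V$. So, by (R3), the homomorphism $\lambda \colon G \to G'$ given by $\lambda(\gamma) = \pi(0, \gamma)$ has finite kernel.

After a generically finite base change, all of this extends over $T$. There is a dense open subset $\cV_0 \subset \cV$ such that each $p = (x, \gamma) \in \cV_0(\alg)$ above $t$ has a lift $(z, \gamma) \in V_t^\sharp$ with $\pi(z, \gamma) \in X_t^\circ$. Choose one such lift and put $P(p) = \pi(z, \gamma)$. As $\pi$ and $\lambda$ are fixed homomorphisms over $T$, and $\lambda$ has a left inverse up to isogeny,
\begin{equation}\label{eq:compare}
\lvert \gamma \rvert \ll \lvert \lambda(\gamma) \rvert \ll \lvert \gamma \rvert \quad \mbox{and} \quad \lvert P(p) - \lambda(\gamma) \rvert \ll \lVert x \rVert.
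\end{equation}
The first two inequalities hold on all of $G_t(\alg) \otimes \R$. Thus $P(p)$ lies in a narrow cone around $\lambda(\gamma)$ when $x$ is small compared with $\gamma$. Such cones are used for tori in \cite{ESS}, and Dill \cite{Dill} uses a Vojta inequality to bound heights in a related problem about isogeny orbits.

\begin{lem}\label{lem:V}
Let $e = \dim V$. There exists $c_1 > 1$ such that no points $p_0, \ldots, p_e \in \cV_0(\alg)$ above the same $t$ satisfy all of the following:
\begin{enumerate}
\item $\lvert \gamma_i \rvert \geq c_1 (\lVert t \rVert + \lVert x_i \rVert)$ for every $i$;
\item $\lvert \gamma_{i+1} \rvert \geq c_1 \lvert \gamma_i \rvert$ for $0 \leq i < e$;
\item the directions of the $\gamma_i$ are pairwise at distance at most $1/c_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that such points exist, and put $P_i = P(p_i)$ and $v_i = P_i / \lvert \gamma_i \rvert$. If $c_1$ is large, then \eqref{eq:compare} gives $1 \ll \lvert v_i \rvert \ll 1$ and $\lvert v_i - v_j \rvert \ll 1/c_1$. So the directions of the $P_i$ are at distance $\ll 1/c_1$, while $\lvert P_0 \rvert \gg c_1 \lVert t \rVert$ and $\lvert P_{i+1} \rvert \gg c_1 \lvert P_i \rvert$. Since $\dim X \leq e$, this contradicts Theorem~\ref{thm:vojta} for large $c_1$.
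\end{proof}

\begin{lem}\label{lem:M}
There exist $m_0 \in \Z_{>0}$, $c_2 > 1$, and a dense open subset $U \subset \cV_0^{[m_0]}$ such that every $q \in U(\alg)$ satisfies
\[ \lVert t \rVert + \max_i \lvert \gamma_i \rvert \leq c_2 \Big( \max_i \lVert x_i \rVert + \max_{i, j} \lvert \gamma_i - \gamma_j \rvert \Big). \]
\end{lem}

\begin{proof}
Write $R$ for the expression in brackets. Under a generically finite morphism, the height of a point in a suitable dense open subset is bounded linearly by the height of its image. Also, $\hat{h}$ differs from a Weil height on $\fA$ by at most a constant multiple of $1$ plus the height on $\cA$; see \cite[Appendix~A]{DGH}. So, for large $m_0$, Corollary~\ref{cor:FZ} gives
\[ h(t) + \max_i \hat{h}(\gamma_i) \ll R^\nu + h(\mu(t)) \]
on a dense open subset. This settles the toric case. In the abelian case, $h(\mu(t)) \ll \max\{1, \hF(G_t)\}$ by \cite{Fal}, so it remains to bound $\hF(G_t)$ from above by a constant times $R^2$.

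Let $B \subset E^n \times G$ be the abelian subvariety generated by $V^\sharp - V^\sharp$. Then $X - X$ generates $A = \pi(B)$. By (R2), $B$ surjects onto $G$, so $B$ is isogenous to the product of $G$ and a power of $E$. The projection $H \to E^n$ has finite kernel, so $B$ is also isogenous to the product of $A$ and a power of $E$. After a further generically finite base change, these isogenies extend over $T$. Their degrees are fixed, and therefore $\hF(A_t) - \hF(G_t)$ is bounded. We may thus assume that $\dim X > 0$.

Apply Theorem~\ref{thm:gap} to $X_t - P(p_1) \subset A_t$. Either
\begin{equation}\label{eq:gap}
\max\{1, \hF(A_t)\} \ll \max_i \hat{h}(P(p_i) - P(p_1)),
\end{equation}
or all the $P(p_i)$ lie in a proper closed subset of $X_t$ of bounded degree. In the second case they lie, in a fixed projective embedding of the family, on a hypersurface of some fixed degree $\delta$ which does not contain $X_t$. Take $m_0$ larger than the dimension of the space of forms of degree $\delta$. Then the $m_0$-tuples lying on such a hypersurface form a constructible set which misses the generic point of the fibre power of the $X_t$. Since $V^\sharp \to X$ is surjective and $V^\sharp$ is generically finite over $V$, we may exclude the second case by shrinking $U$. By \eqref{eq:compare}, the right hand side of \eqref{eq:gap} is $\ll R^2$.
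\end{proof}

\begin{prop}\label{prop:height}
There exists $c_3 > 0$ and, for every $r$, an integer $N = N(r)$ with the following property. Let $M \geq m_0$ and $q \in \cV^{[M]}(\alg)$. Suppose that the $\gamma_i$ generate a group of rank at most $r$, and that $q_I \in U$ whenever $\# I = m_0$. Then $\{1, \ldots, M\}$ may be partitioned into at most $N$ classes so that
\begin{equation}\label{eq:balanced}
\lVert t \rVert + \max_{i \in I} \lvert \gamma_i \rvert \leq c_3 \max_{i \in I} \lVert x_i \rVert
\end{equation}
for every set $I$ of at least $m_0$ indices from the same class.
\end{prop}

\begin{proof}
Put $c_3 = \max\{2c_1 + 1, 2c_2\}$. It is enough to obtain \eqref{eq:balanced} when $\# I = m_0$. By Lemma~\ref{lem:M}, it then holds as soon as
\begin{equation}\label{eq:cluster}
\max_{i, j \in I} \lvert \gamma_i - \gamma_j \rvert \leq \frac{1}{2c_2} \Big( \lVert t \rVert + \max_{i \in I} \lvert \gamma_i \rvert \Big).
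\end{equation}
The $\gamma_i$ span a normed space of dimension at most $r$. In such a space, a ball of radius $R$ is covered by at most $(1 + 2R/\delta)^r$ balls of radius $\delta$. Call $i$ large if $\lvert \gamma_i \rvert \geq c_1(\lVert t \rVert + \lVert x_i \rVert)$.

The indices which are not large and have $\lVert x_i \rVert \geq \lVert t \rVert$ form one class. They satisfy $\lvert \gamma_i \rvert \leq 2c_1 \lVert x_i \rVert$, so \eqref{eq:balanced} holds for them.

The other indices which are not large satisfy $\lvert \gamma_i \rvert \leq 2c_1 \lVert t \rVert$. They fall into boundedly many classes on which the $\gamma_i$ have diameter at most $\lVert t \rVert / 2c_2$. On these, \eqref{eq:cluster} holds.

Divide the large indices into boundedly many sets on which the directions have diameter at most $1/c_1$. In one such set, let $R_0$ be the least value of $\lvert \gamma_i \rvert$, let $R_1$ be the least value which is at least $c_1 R_0$, and so on. By Lemma~\ref{lem:V}, this produces at most $e$ numbers $R_j$. Each shell $R_j \leq \lvert \gamma \rvert < c_1 R_j$ is covered by boundedly many sets of diameter at most $R_j / 2c_2$. On the resulting classes, \eqref{eq:cluster} holds again.
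\end{proof}

\section{Weakly special closures and Ax--Schanuel}\label{sec:Ax}

\subsection{Weakly special closures}

Let $F$ be an algebraically closed extension of $\C$ of finite transcendence degree, and let $q \in \cV^{[m]}(F)$. Let $G_t^{\mathrm{c}}$ be the largest abelian subvariety of $G_t$ which descends to $\C$; in the toric case, put $G_t^{\mathrm{c}} = G_t$. Call a point of $G_t(F)$ constant if it is the sum of a torsion point and a point of $G_t^{\mathrm{c}}(\C)$. Endomorphisms preserve constant points.

Let $Z(q)$ be the smallest complex weakly special subvariety of $\cA \times S^m$ which has $(\mu(t), x_1, \ldots, x_m)$ as an $F$-point. Let $B(q)$ be the smallest connected algebraic subgroup of $G_t^m$ which contains a translate of $(\gamma_1, \ldots, \gamma_m)$ by a tuple of constant points. Put
\[ w(q) = \dim Z(q) + \dim B(q) \quad \mbox{and} \quad d(q) = \trdeg_\C \C(q). \]
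Then $w(q)$ is the dimension of the smallest weakly special subvariety of the mixed Shimura variety $S^m \times \fA^{[m]}$ containing the image of $q$. For the description of these subvarieties in the abelian case, see Gao \cite{Gao17}.

\begin{lem}\label{lem:step}
Let $q \in \cV^{[m]}(F)$ be generic over $\alg$, and put $q' = q_{\{1, \ldots, m-1\}}$. Then
\[ w(q) - w(q') \geq d(q) - d(q'). \]
If equality holds, then both sides are zero, $x_m \in S(\C)$, and there exist $b \in \Z_{>0}$ and a homomorphism $\varphi \colon G_t^{m-1} \to G_t$ such that $b \gamma_m - \varphi(\gamma_1, \ldots, \gamma_{m-1})$ is constant.
\end{lem}

\begin{proof}
By minimality, the projections $Z(q) \to Z(q')$ and $B(q) \to B(q')$ are surjective. Put $y = (\mu(t), x_1, \ldots, x_{m-1})$. Let $\Phi$ be a component through $x_m$ of the fibre of $Z(q)$ over $y$, and let $B_0$ be the identity component of the kernel of $B(q) \to B(q')$. Then $Y = \Phi \times (\gamma_m + B_0)$ is a weakly special subvariety of $S \times G_t$ over $F$, of dimension $w(q) - w(q')$. It contains $p_m$ and is defined over the algebraic closure $k$ of $\C(q')$. Since $d(q) - d(q') = \trdeg_k k(p_m)$, the inequality follows.

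If equality holds, then $p_m$ is generic in $Y$ over $k$, so $Y \subset V_t$. By (R3), $Y$ is a point. Thus both sides vanish and $B(q) \to B(q')$ is an isogeny, which gives $b$ and $\varphi$.

Let $\tilde{Z}$ be the smallest special subvariety containing $Z(q)$. The components of its fibre over $y$ are weakly special and are defined over the algebraic closure of $\alg(q')$. Over this field, $p_m$ is generic in $V_t$. So one of these components contains the projection of $V_t$, and equals $S$ by (R1). By (S2), $\tilde{Z}$ is therefore a product with last factor $S$. By (S4), $Z(q)$ is a product too. Its last factor is $\Phi$, which is a point. Hence $x_m \in S(\C)$.
\end{proof}

\begin{prop}\label{prop:few}
For every $\rho \in \Z_{\geq 0}$, there exists $\kappa \in \Z_{>0}$, independent of $F$, with the following property. Let $m > \kappa$ and let $q \in \cV^{[m]}(F)$ be generic over $\alg$. If $w(q) \leq d(q) + \rho$, then $t \in T(\C)$ and all but at most $\kappa$ of the $p_i$ belong to $V_t(\C)$.
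\end{prop}

\begin{proof}
Put $j = \rho + \dim T$ and $\kappa = 1 + j + \dim \cV^{[j]}$. Apply Lemma~\ref{lem:step} to each $q_{\{1, \ldots, i\}}$, and let $J$ be the set of $i$ for which the inequality is strict. Summing over $i$ gives
\[ \# J \leq w(q) - d(q) + d(q_\emptyset) \leq j. \]
For $i \notin J$, we have $x_i \in S(\C)$. By induction on $i$, there are also $b_i \in \Z_{>0}$ and homomorphisms $\varphi_i$ such that $b_i \gamma_i - \varphi_i((\gamma_l)_{l \in J})$ is constant. Choose $a_i$ with $b_i a_i = \varphi_i((\gamma_l)_{l \in J})$. Then $\gamma_i - a_i$ is constant.

Homomorphisms between powers of $G_t$ and algebraic subgroups of $G_t$ are defined over the algebraic closure of $\alg(t)$. So $a_i$ is algebraic over $\alg(q_J)$, and so is the image of $\gamma_i$ in $G_t / G_t^{\mathrm{c}}$. But $p_i$ is generic in $V_t$ over $\alg(q_J)$. Thus (R2) forces $G_t^{\mathrm{c}} = G_t$.

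It follows that $\mu(t)$ and the points $(x_i, \gamma_i - a_i)$ for $i \notin J$ are defined over $\C$. Now apply Lemma~\ref{lem:rigid} inside $F$, with $k = \C$.
\end{proof}

\subsection{Ax--Schanuel}

We uniformise $S^m \times \fA^{[m]}$ by triples $(\tau, \Omega, u)$. Here $\tau = (\tau_1, \ldots, \tau_m)$ lies in the $m$th power of the Hermitian domain and $u = (u_1, \ldots, u_m) \in (\C^g)^m$. In the abelian case, $\Omega$ lies in the Siegel upper half space and $u_i$ is taken modulo $\Z^g + \Omega \Z^g$. In the toric case, $\Omega$ is the constant matrix $\sqrt{-1}\, \mathrm{Id}$ and $u_i$ is sent to $\exp(2 \pi \sqrt{-1}\, u_i)$.

A real analytic arc in $\cV^{[m]}(\C)$ defines a point of $\cV^{[m]}(F)$, where $F$ is the algebraic closure of the field generated over $\C$ by its coordinate functions.

\begin{thm}\label{thm:AxS}
Let $q$ be a real analytic arc in $\cV^{[m]}(\C)$ and let $(\tau, \Omega, u)$ be an analytic lift of its image in $S^m \times \fA^{[m]}$. If $\rho \geq 0$ and $\trdeg_\C \C(\tau, \Omega, u) \leq \rho + 1$, then $w(q) \leq d(q) + \rho$.
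\end{thm}

If the lift is constant, then $w(q) = 0$. Otherwise it extends locally to a holomorphic curve, and the Ax--Schanuel theorem for this curve gives
\[ \trdeg_\C \C(\tau, \Omega, u) + d(q) \geq w(q) + 1. \]
That theorem is due to Gao \cite{Gao20} for mixed Shimura varieties of Kuga type, which covers the abelian case. Both cases are contained in the theorem of Gao and Klingler \cite{GK} and Chiu \cite{Chiu}.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:pf}

\subsection{Counting outside a definable set}

Definability refers to the o-minimal structure $\R_{\mathrm{an}, \exp}$, with parameters. We need a form of the Pila--Wilkie theorem \cite{PW} in which the exceptional set is definable. It is a variant of the semirational counting theorem of Habegger and Pila \cite[\S7]{HP}, and we derive it in the same way.

\begin{prop}\label{prop:count}
Let $\cZ \subset \R^{n_0} \times \R^{n_1} \times \R^{n_2}$ be definable, let $k \in \Z_{>0}$, and let $\epsilon > 0$. There exist $c > 0$ and a definable set $\cZ^* \subset \cZ$ such that the fibres over every $a \in \R^{n_0}$ satisfy the following.
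\begin{enumerate}
\item Every point of $\cZ_a^*$ is the initial point of an injective continuous definable path in $\cZ_a$ whose projection to $\R^{n_1}$ lies in a semialgebraic set of dimension at most $1$.
\item For $H \geq 1$, at most $c H^\epsilon$ points $(y, z) \in \cZ_a \setminus \cZ_a^*$ have $H_k(y) \leq H$.
\end{enumerate}
\end{prop}

\begin{proof}
Put into $\cZ^*$ all the points $(a, y, z)$ for which $z$ is not isolated in $\cZ_{a, y}$. For these, curve selection gives (1) with $y$ constant. The rest of $\cZ$ is a finite union of graphs of continuous definable functions on definable sets $D \subset \R^{n_0} \times \R^{n_1}$.

By \cite[Theorem~3.6]{Pila11}, there are finitely many definable families of blocks, contained in the fibres $D_a$, such that the points $y \in D_a$ with $H_k(y) \leq H$ lie on $O(H^\epsilon)$ of these blocks, uniformly in $a$. A block is either a point or a connected open subset of a non-singular semialgebraic set of positive dimension. Add to $\cZ^*$ the parts of the graphs which lie above the positive-dimensional blocks in these families.
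\end{proof}

The next lemma lets us examine the exceptional set only at generic points. It takes the place of the finiteness theorems for weakly special families in \cite{Ull, HP, Gao20}, whose proofs also play definability against countability.

\begin{lem}\label{lem:baire}
Let $Y$ be an irreducible variety over $\alg$. A definable subset of $Y(\C)$ which contains no generic point is contained in a proper closed subset defined over $\alg$.
\end{lem}

\begin{proof}
We may assume that $Y$ is affine and, by analytic cell decomposition, that the subset is a connected real analytic manifold. It is covered by countably many proper closed subsets defined over $\alg$. By Baire's theorem, one of them contains a non-empty open part of the manifold. By analytic continuation, it contains the whole manifold.
\end{proof}

\subsection{Points of controlled height}

Fix $r$ such that the $r$-special points are Zariski dense in every $\cV^{[m]}$. Let $\kappa$ be given by Proposition~\ref{prop:few} for $\rho = g^2 + 2gr$.

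\begin{prop}\label{prop:PZ}
Let $m > \kappa$. The $r$-special points $q \in \cV^{[m]}(\alg)$ with the following two properties are not Zariski dense.
\begin{enumerate}
\item The inequality \eqref{eq:balanced} holds for $I = \{1, \ldots, m\}$.
\item Deleting any $\kappa$ of the $\gamma_i$ does not lower the rank of the group they generate.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak{F}'$ be a fundamental set for $\cA$ consisting of finitely many translates of Siegel's fundamental domain, and let $\mathfrak{B} = [0, 1)^{2g}$. In the toric case, let $\mathfrak{F}' = \{\sqrt{-1}\, \mathrm{Id}\}$ and $\mathfrak{B} = [0, 1)^g \times \R^g$ instead. We view $b \in \mathfrak{B}^m$ as an $m \times 2g$ matrix with rows $b_i = (b_i', b_i'')$, and put $u_i = b_i' + \Omega b_i''$.

Let $\mathcal{M}$ be the semialgebraic set of real $m \times m$ matrices $A$ such that $\dim \ker A \leq r$ and every non-zero vector in $\ker A$ has more than $\kappa$ non-zero entries. Let $\cZ$ be the set of all
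\[ (A; \tau, \omega; \Omega, b, q) \in \mathcal{M} \times (\mathfrak{F}^m \times \R^{m \times 2g}) \times (\mathfrak{F}' \times \mathfrak{B}^m \times \cV^{[m]}(\C)) \]
such that $\omega = Ab$ and $(\tau, \Omega, u)$ lifts the image of $q$ in $S^m \times \fA^{[m]}$. This set is definable by \cite{KUY, PS}, and each projection $\cZ_A \to \cV^{[m]}(\C)$ has finite fibres. We count in the coordinates $(\tau, \omega)$. As in \cite[\S6]{AEF}, the relations serve as a parameter and their integer right hand sides are counted.

\emph{Step 1: Galois conjugates.} Let $K$ be a number field over which the family and the canonical model of $S$ are defined. Let $q$ be as in the statement and put $D = [K(q) : K]$. By Theorem~\ref{thm:special} and property (1), the heights $h(x_i)$, $h(t)$, and $\hat{h}(\gamma_i)$ are bounded polynomially in $D$. By Proposition~\ref{prop:rel}, there is an integer $m \times m$ matrix $A$, with entries bounded polynomially in $D$, whose rows are relations among the $\gamma_i$ and span all such relations over $\Q$.

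The kernel of $A$ consists of the vectors $(\chi(\gamma_1), \ldots, \chi(\gamma_m))$, where $\chi$ runs over the real-valued homomorphisms on the group generated by the $\gamma_i$. So $A \in \mathcal{M}$ by property (2).

Each of the $D$ conjugates of $q$ over $K$ is $r$-special and satisfies the same relations. It therefore lifts to a point of $\cZ_A$ at which $\omega$ is an integer matrix, with entries at most $m$ times the largest entry of $A$ in absolute value. (In the toric case, the last $g$ columns of $\omega$ vanish.) By Theorem~\ref{thm:special}, these lifts may be chosen so that
\begin{equation}\label{eq:lifts}
H_k(\tau, \omega) \leq c_4 D^{c_4},
\end{equation}
where $k$ and $c_4$ do not depend on $q$. Let $\cZ^*$ be given by Proposition~\ref{prop:count} with $\epsilon = 1/(2c_4)$, and let $W \subset \cV^{[m]}(\C)$ be its projection.

\emph{Step 2: $W$ contains no generic point.} Suppose that it does. Then, for some $A \in \mathcal{M}$, there is a path in $\cZ_A$ as in Proposition~\ref{prop:count}(1) which starts above a generic point. After shortening it, we may assume that it is analytic away from its endpoints. Regard its coordinates $\tau, \omega, \Omega, b, q$ as functions on the open interval. The arc $q$ is non-constant because the path is injective. As a point of $\cV^{[m]}(F)$, it is generic over $\alg$, since any closed subset containing the arc contains its initial point.

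We have $\trdeg_\C \C(\tau, \omega) \leq 1$. The equation $Ab = \omega$ determines $b$ up to at most $2gr$ parameters. Hence
\[ \trdeg_\C \C(\tau, \Omega, u) \leq 1 + g^2 + 2gr = 1 + \rho. \]
By Theorem~\ref{thm:AxS} and Proposition~\ref{prop:few}, the point $t$ and all but at most $\kappa$ of the $p_i$ are constant along the arc. So $\Omega$ is constant, and at most $\kappa$ rows of $b$ are non-constant. Since $A$ is injective on the vectors supported on those rows, $b$ is an affine function of $\omega$. Therefore
\[ \trdeg_\C \C(\tau, \Omega, u) \leq 1. \]

Choose $i$ such that $p_i$ is non-constant. Theorem~\ref{thm:AxS} now gives $w(q_{\{i\}}) \leq d(q_{\{i\}})$. Also $w(q_\emptyset) = d(q_\emptyset) = 0$. So equality holds in Lemma~\ref{lem:step} for $q_{\{i\}}$, and thus $d(q_{\{i\}}) = 0$. This contradicts the choice of $i$.

\emph{Step 3: conclusion.} By Lemma~\ref{lem:baire}, $W$ lies in a proper closed subset $Y \subset \cV^{[m]}$, which we may enlarge so that it is defined over $K$. Let $q \notin Y$ be as in the statement. None of its conjugates lies in $W$. So \eqref{eq:lifts} and Proposition~\ref{prop:count}(2) give $D \ll D^{1/2}$. Thus $D$ is bounded, and hence so are $h(t)$, $h(x_i)$, and $\hat{h}(\gamma_i)$. By Northcott's theorem, only finitely many such $q$ lie outside $Y$.
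\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Put $m_1 = \max\{m_0, \kappa + 1\}$, $m_2 = m_1 + r\kappa$, and $M = N(r) m_2$. All the coordinate projections of $\cV^{[M]}$ are dominant. So there is an $r$-special point $q \in \cV^{[M]}(\alg)$ such that $q_I \in U$ whenever $\# I = m_0$, and such that no $q_I$ with $m_1 \leq \# I \leq m_2$ has both of the properties in Proposition~\ref{prop:PZ}.

One of the classes given by Proposition~\ref{prop:height} contains a set of $m_2$ indices. Delete $\kappa$ of them if this lowers the rank of the group generated by the corresponding $\gamma_i$, and repeat for as long as possible. The process stops after at most $r$ deletions. It leaves a set $I$ with $m_1 \leq \# I \leq m_2$ for which $q_I$ has property (2). By Proposition~\ref{prop:height}, $q_I$ also has property (1). This contradiction shows that the family in Proposition~\ref{prop:min} does not exist.
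\end{proof}

\subsection{From fibre powers to uniformity}

The argument for the next proposition goes back to Caporaso, Harris, and Mazur \cite{CHM}.

\begin{prop}\label{prop:family}
Let $T$ be a quasi-projective variety over $\alg$, let $\cG \to T$ be a projective abelian scheme or $\Gm^g \times T$, and let $\cV \subset S \times \cG$ be closed. For every $r$, there exists $C$ such that the conclusion of Theorem~\ref{thm:main} holds for all the fibres $V_t$ with $t \in T(\C)$ and all subgroups $\Gamma \subset G_t(\C)$ of rank at most $r$.
\end{prop}

\begin{proof}
We use induction on the largest dimension of a fibre, the case of empty fibres being trivial. By Noetherian induction, we may assume that $T$ is irreducible and need only treat the points of a dense open subset. We may therefore make base changes, and so reduce to the case where $\cV$ is a family.

If the fibre over a generic point is weakly special, then after a further base change every fibre is weakly special. By (S3), a fibre meeting $\Sigma \times \Gamma$ is then itself the product of a special subvariety and a coset.

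Otherwise, Theorem~\ref{thm:rich} gives $m$ and a proper closed subset $Y \subset \cV^{[m]}$ over $\alg$ containing all the $r$-special points. For $0 \leq l \leq m$, let $Y_l$ be the set of points of $\cV^{[l]}$ whose whole preimage in $\cV^{[m]}$ lies in $Y$. It is closed, because flat projections are open. We have $Y_m = Y$ and, after shrinking $T$, $Y_0 = \emptyset$.

Given $t$ and $\Gamma$, put $\Pi = V_t \cap (\Sigma \times \Gamma)$. Let $l$ be maximal such that some $q = (t; p_1, \ldots, p_l)$ with all $p_i \in \Pi$ lies outside $Y_l$. Then $l < m$, and $\Pi$ is contained in the fibre of $Y_{l+1}$ over $q$. This fibre is a proper closed subset of $V_t$. It remains to apply the induction hypothesis to $Y_{l+1}$ over the base $\cV^{[l]} \setminus Y_l$, for each $l < m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $V$ is irreducible and meets $\Sigma \times \Gamma$. By the theory of Chow varieties, the subvarieties of $S \times \Gm^g$ of degree at most $d$ occur among the fibres of finitely many closed sets as in Proposition~\ref{prop:family}. This settles the toric case.

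In the abelian case, let $X$ be the closure of the projection of $V$ to $G$, so that $\deg_L X \leq d$. Translating by an element of $\Gamma$, we may assume that $0 \in X$. Replace $G$ by the abelian subvariety generated by $X$, and $\Gamma$ by its intersection with this subvariety. The sum map $\sigma \colon X^g \to G$ is now surjective. Since $g L^{\boxtimes g} - \sigma^* L$ is nef, $\deg_L G$ is bounded in terms of $g$ and $d$. This reduction is also made in \cite{GGK}.

Polarised abelian varieties of bounded dimension and degree occur among the fibres of finitely many polarised abelian schemes over $\alg$. Using relative Chow varieties, we conclude from Proposition~\ref{prop:family} as before.
\end{proof}

\section{Relation to the Zilber--Pink conjecture}\label{sec:ZP}

Pink's form of the Zilber--Pink conjecture \cite{Pink2} concerns a subvariety $Y$ of a mixed Shimura variety. It predicts that the points of $Y$ lying on special subvarieties of dimension less than the codimension of $Y$ in its special closure are not Zariski dense. Stoll \cite{Sto} observed that this conjecture, applied to fibre powers, implies uniform Mordell--Lang for curves.

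Theorem~\ref{thm:rich} fits the same pattern. Consider a family with $\cG = \mu^* \fA$ whose generic fibre $V \neq S \times G$ satisfies (R1) and (R2). The codimension of the image of $\cV^{[m]}$ in its special closure in $S^m \times \fA^{[m]}$ grows linearly with $m$. On the other hand, every $r$-special point maps into a special subvariety of dimension at most $\dim \cA + gr$. For large $m$, these points are therefore unlikely intersections, and the conjecture predicts that they are not Zariski dense. Theorem~\ref{thm:rich} confirms this unconditionally for all sufficiently large $m$. It does not give the sharp threshold for $m$ which the conjecture predicts.

\end{document}
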